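\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[body={15.5cm,21cm},top=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hE}{\hat{\mathbb{E}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wt}[1]{\langle #1\rangle}
\newcommand{\tG}{\widetilde G}
\newcommand{\tu}{\widetilde u}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title{Optimal rates in the averaging principle for $G$-SDEs and degenerate fully nonlinear parabolic PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hu and Wang proved an averaging principle for slow--fast stochastic differential equations driven by $G$-Brownian motion, and hence a convergence theorem for singularly perturbed fully nonlinear parabolic PDEs. We show that, under their hypotheses and for Lipschitz initial data, the error is $O(\eps^{1/4})$, and that the exponent $1/4$ is optimal. We also remove two of their hypotheses: the non-degeneracy of $G$, and the boundedness of the slow coefficients in the fast variable. In this generality the error is $O(\eps^{1/2-1/p})$, where $p\in(2,4]$ is a moment exponent of the fast motion. Such a $p$ always exists, and this rate is optimal as well. The coefficients are only Lipschitz continuous, and no ellipticity is assumed.
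\end{abstract}

\textbf{Key words}: singular perturbation, averaging principle, rate of convergence, nonlinear PDE, $G$-Brownian motion

\textbf{MSC-classification}: 60H10, 60H30, 35B25, 49L25

\section{Introduction}

This paper concerns the speed of convergence in a singular perturbation problem for degenerate fully nonlinear parabolic equations. The equations arise from diffusions with a slow and a fast component under Peng's $G$-expectation \cite{Peng}, which models a noise whose volatility is only known to lie in a given set.

For $z=(x,y)\in\R^n\times\R^m$ and $0<\eps\le1$, let $Z^{\eps,z}=(X,Y)$ solve the $G$-SDE
\begin{equation}\label{GSDE}
\begin{cases}
\displaystyle dX_t=\widetilde b(X_t,Y_t)\,dt+\sum_{i,j=1}^d\widetilde h_{ij}(X_t,Y_t)\,d\langle B^i,B^j\rangle_t+\widetilde\sigma(X_t,Y_t)\,dB_t, & X_0=x,\\[2mm]
\displaystyle dY_t=\frac{\overline b(X_t,Y_t)}{\eps}\,dt+\sum_{i,j=1}^d\frac{\overline h_{ij}(X_t,Y_t)}{\eps}\,d\langle B^i,B^j\rangle_t+\frac{\overline\sigma(X_t,Y_t)}{\sqrt\eps}\,dB_t, & Y_0=y,
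\end{cases}
\end{equation}
where $B$ is a $d$-dimensional $G$-Brownian motion, $\widetilde h_{ij}=\widetilde h_{ji}$ and $\overline h_{ij}=\overline h_{ji}$. Write $b^\eps,h^\eps_{ij},\sigma^\eps$ for the coefficients of the pair $(X,Y)$. The function $u^\eps(t,z)=\hE[\varphi(X_t)]$ is the viscosity solution of
\begin{equation}\label{PDE}
\partial_tu^\eps-G\Big((\sigma^\eps)^\top D^2u^\eps\,\sigma^\eps+2\big[h^\eps_{ij}\cdot Du^\eps\big]_{i,j=1}^d\Big)-b^\eps\cdot Du^\eps=0,\qquad u^\eps(0,x,y)=\varphi(x).
\end{equation}
We ask how fast $u^\eps$ converges as $\eps\to0$.

For linear equations the averaging principle goes back to Khasminskii \cite{Kh}, and rates are known in considerable generality. For instance, R\"ockner, Sun and Xie \cite{RSX} treat H\"older coefficients under ellipticity assumptions. For nonlinear equations, convergence was proved by Alvarez and Bardi \cite{AB} with periodic fast variables, by Borkar and Gaitsgory \cite{BG} through occupational measures, and by Bardi and Kouhkouh \cite{BK} for unbounded data and an uncontrolled non-degenerate fast motion. Equation \eqref{PDE} was treated by Hu and Wang \cite{HW}. They assume that the coefficients are Lipschitz, that the fast motion is dissipative, that the slow coefficients are bounded in $y$, and that $G$ is non-degenerate. They prove that $u^\eps$ converges to the solution $\tu$ of an averaged equation. Their proof uses compactness and gives no rate. Related averaging principles for forward--backward $G$-SDEs are in \cite{HJW,Hou}.

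The nonlinear error estimates that we know of need additional structure. Camilli and Marchi \cite{CM} consider uniformly elliptic periodic homogenization, and Cannarsa and Mendico \cite{CaMe} consider coercive first-order Hamiltonians. The closest quantitative result is that of Ghilli and Marchi \cite{GM}. They obtain the rate $(\eps|\log\eps|)^{1/2}$ for Lipschitz data when the fast operator is linear, uniformly elliptic and independent of $x$, and $y$ enters the slow operator only through an additive source term. In \eqref{PDE}, by contrast, the uncertainty acts on both components, the slow diffusion depends on $y$, the two noises are correlated, and either may degenerate.

We prove the following, for Lipschitz $\varphi$.
\begin{itemize}
\item Under the hypotheses of \cite{HW}, $u^\eps-\tu=O(\eps^{1/4})$ locally uniformly.
\item Lipschitz continuity and dissipativity alone give convergence. The rate is $\eps^{1/2-1/p}$ when the fast motion satisfies a moment condition of order $p\in(2,4]$, and this condition always holds for some such $p$.
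\item None of these exponents can be increased. In particular, the exponent $1/2$ of \cite{GM} does not extend to \eqref{PDE}.
\end{itemize}

The proof solves no cell problem. It compares $u^\eps$ directly with $u^{\eps'}$; estimates between two values of the parameter also appear in \cite{CaMe}. We use Krylov's method of shaking the coefficients \cite{Kr}, developed in \cite{BJ} and applied to singular perturbations in \cite{GM}, but we allow arbitrary additive perturbations at a quadratic cost. Mollifying the resulting value function gives a smooth approximate supersolution. We write it as $V+\eps\chi$, the form familiar from Evans' perturbed test functions \cite{Ev}, and show that $V+\eps'\chi$ is an approximate supersolution at scale $\eps'$. The obstacle is the mixed derivative $D^2_{xy}\chi$, which a direct estimate controls only well enough for the rate $\eps^{1/6}$. The main new point is that the freedom to perturb the fast drift creates a coercive term in $D_y\chi$, and this term absorbs the mixed derivative.

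Section 2 fixes the setting, and Section 3 states the main results. They are proved in Section 4. Section 5 treats finite dimensional distributions and general Bellman equations. The two appendices contain the facts we need about the averaged equation.

\section{Formulation of the problem}

We write $|\cdot|$ for the Euclidean norm of vectors and matrices, and $\wt z=(1+|z|^2)^{1/2}$. A horizon $T>0$ is fixed. Unless stated otherwise, $C$ denotes a constant that depends only on $T$, $G$, the dimensions, and the constants and exponents in the hypotheses being used. It never depends on $\eps$ or on a control.

\subsection{The probabilistic setup}

Let $\mathbb S(d)$ be the space of symmetric $d\times d$ matrices, and let $G:\mathbb S(d)\to\R$ be monotone and sublinear. Then
\[
G(A)=\tfrac12\max_{\gamma\in\Gamma}\tr[\gamma\gamma^\top A]
\]
for a compact set $\Gamma\subset\R^{d\times d}$. We allow $\Gamma$ to contain singular matrices. See \cite{Peng} for the $G$-expectation $\hE$, the space $L^1_G$ and the $G$-It\^o integral.

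Let $W$ be a standard $d$-dimensional Brownian motion with its augmented natural filtration, and let $\Theta$ be the set of progressively measurable $\Gamma$-valued processes.

\begin{theorem}[\cite{DHP}]\label{DHPthm}
Let $P_\theta$ be the law of $\int_0^\cdot\theta_s\,dW_s$. Then $\hE[F]=\sup_{\theta\in\Theta}E_{P_\theta}[F]$ for every $F\in L^1_G$.
\end{theorem}

\subsection{$G$-SDE with two time-scales}

Throughout the paper we assume:
\begin{description}
\item[(H1)] Each coefficient $\ell\in\{\widetilde b,\widetilde h_{ij},\widetilde\sigma,\overline b,\overline h_{ij},\overline\sigma\}$ is $L_1$-Lipschitz on $\R^{n+m}$, and $|\ell(0)|\le L_1$.
\end{description}
For $\gamma\in\Gamma$ put
\[
b^\gamma=\widetilde b+\sum_{i,j}(\gamma\gamma^\top)_{ij}\widetilde h_{ij},\qquad \sigma^\gamma=\widetilde\sigma\gamma,\qquad
f^\gamma=\overline b+\sum_{i,j}(\gamma\gamma^\top)_{ij}\overline h_{ij},\qquad g^\gamma=\overline\sigma\gamma .
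\]
We regard $c^\gamma=(b^\gamma,\sigma^\gamma,f^\gamma,g^\gamma)$ as a map into $\mathbb V=\R^n\times\R^{n\times d}\times\R^m\times\R^{m\times d}$. A \emph{perturbation} is a progressively measurable $\mathbb V$-valued process $\alpha=(\alpha^1,\dots,\alpha^4)$ such that $\|\alpha\|_t^2:=E\int_0^t|\alpha_s|^2ds$ is finite for all $t$. Let $Z^{\eps,z,\theta,\alpha}=(X,Y)$ be the solution, started at $z$, of
\begin{equation}\label{CSDE}
\begin{cases}
dX_t=(b^{\theta_t}(Z_t)+\alpha^1_t)\,dt+(\sigma^{\theta_t}(Z_t)+\alpha^2_t)\,dW_t,\\
dY_t=\eps^{-1}(f^{\theta_t}(Z_t)+\alpha^3_t)\,dt+\eps^{-1/2}(g^{\theta_t}(Z_t)+\alpha^4_t)\,dW_t.
\end{cases}
\end{equation}
We omit $\alpha$ when it is zero. In that case, for fixed $\eps$, the solution has finite moments of all orders.

Under $P_\theta$ the $G$-It\^o integrals are ordinary It\^o integrals, so \eqref{GSDE} becomes \eqref{CSDE} with $\alpha=0$. Theorem \ref{DHPthm} and the dynamic programming principle (\cite[Chapter 5]{Peng}, \cite[Chapter 4]{YZ}) give, for continuous $\varphi$ of polynomial growth and $0\le s\le t$,
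\begin{equation}\label{DPP}
u^\eps(t,z)=\sup_{\theta\in\Theta}E\big[\varphi(X_t^{\eps,z,\theta})\big]=\sup_{\theta\in\Theta}E\big[u^\eps(t-s,Z_s^{\eps,z,\theta})\big].
\end{equation}

For $c=(b,\sigma,f,g)\in\mathbb V$ define the constant coefficient operators
\[
\mathcal A^c=b\cdot D_x+\tfrac12\tr[\sigma\sigma^\top D^2_{xx}],\qquad
\mathcal B^c=f\cdot D_y+\tfrac12\tr[gg^\top D^2_{yy}],\qquad
\mathcal C^c=\sum_{i,j}(\sigma g^\top)_{ij}\partial_{x_i}\partial_{y_j},
\]
and $\cL^c_\eps=\mathcal A^c+\eps^{-1/2}\mathcal C^c+\eps^{-1}\mathcal B^c$. Then \eqref{PDE} reads $\partial_tu^\eps=\max_{\gamma\in\Gamma}\cL_\eps^{c^\gamma(z)}u^\eps$.

\section{The averaging principle}

Our second standing assumption is dissipativity.
\begin{description}
\item[(H2)] There is $\eta>0$ such that, for all $\gamma,x,y,y'$,
\[
(y-y')\cdot\big(f^\gamma(x,y)-f^\gamma(x,y')\big)+\tfrac12\big|g^\gamma(x,y)-g^\gamma(x,y')\big|^2\le-\eta|y-y'|^2.
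\]
\end{description}
Taking the maximum over $\gamma$ shows that this is exactly condition (H2) of \cite{HW}. With (H1) and Young's inequality it gives, for all $z,z'$ and $\alpha\in\mathbb V$,
\begin{equation}\label{diss}
2(y-y')\cdot\big(f^\gamma(z)-f^\gamma(z')+\alpha^3\big)+\big|g^\gamma(z)-g^\gamma(z')+\alpha^4\big|^2\le-\eta|y-y'|^2+C\big(|x-x'|^2+|\alpha|^2\big).
\end{equation}
The choice $z'=0$, $\alpha=c^\gamma(0)$ yields
\begin{equation}\label{diss0}
2y\cdot f^\gamma(z)+|g^\gamma(z)|^2\le-\eta|y|^2+C\wt x^2.
\end{equation}
The rate will depend on which of the following conditions holds. The first is the remaining hypothesis on the coefficients in \cite{HW}. In the second, $p>2$.
\begin{description}
\item[(H3)] There is $L_2>0$ such that $|\ell(x,y)|\le L_2(1+|x|)$ for $\ell\in\{\widetilde b,\widetilde h_{ij},\widetilde\sigma\}$.
\item[(M$_p$)] There are $\eta_p,K_p>0$ such that $2y\cdot f^\gamma(z)+(p-1)|g^\gamma(z)|^2\le-\eta_p|y|^2+K_p\wt x^2$ for all $\gamma,z$.
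\end{description}

\begin{remark}\label{alwaysp}
Since $|g^\gamma(z)|^2\le C\wt z^2$, inequality \eqref{diss0} shows that (H1) and (H2) imply (M$_p$) for all $p>2$ sufficiently close to $2$. If also $|\overline\sigma(x,y)|\le C\wt x$, then (M$_p$) holds for every $p$.
\end{remark}

To define the averaged generator, freeze $x$ and let $\overline Y=\overline Y^{z,\theta}$ solve
\[
d\overline Y_t=f^{\theta_t}(x,\overline Y_t)\,dt+g^{\theta_t}(x,\overline Y_t)\,dW_t,\qquad\overline Y_0=y.
\]
For $(\xi,A)\in\R^n\times\mathbb S(n)$ put
\[
\ell^\gamma(z,\xi,A)=b^\gamma(z)\cdot\xi+\tfrac12\tr[\sigma^\gamma(z)\sigma^\gamma(z)^\top A],\qquad
S_t(z,\xi,A)=\sup_{\theta\in\Theta}E\int_0^t\ell^{\theta_s}\big((x,\overline Y_s),\xi,A\big)\,ds.
\]

\begin{lemma}\label{Glemma}
Assume \emph{(H1)} and \emph{(H2)}. The limit $\tG(x,\xi,A)=\lim_{t\to\infty}t^{-1}S_t(z,\xi,A)$ exists, does not depend on $y$, and has the following properties.
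\begin{description}
\item[(i)] $|S_t(z,\xi,A)-t\tG(x,\xi,A)|\le C(|\xi|+|A|)\wt z^2$ for all $t\ge0$.
\item[(ii)] $\tG$ is continuous, sublinear in $(\xi,A)$ and nondecreasing in $A$, and $|\tG(x,\xi,A)|\le C(\wt x|\xi|+\wt x^2|A|)$.
\item[(iii)] If $\lambda>0$ and $\left(\begin{smallmatrix}A&0\\0&-A'\end{smallmatrix}\right)\le3\lambda\left(\begin{smallmatrix}I&-I\\-I&I\end{smallmatrix}\right)$, then
\[
\tG(x,\lambda(x-x'),A)-\tG(x',\lambda(x-x'),A')\le C\lambda|x-x'|^2 .
\]
\end{description}
\end{lemma}

The proof is in Appendix A. By Theorem \ref{DHPthm}, $\tG$ is the generator of \cite[Lemma 3.2]{HW} whenever the latter is defined. The averaged equation is
\begin{equation}\label{APDE}
\partial_t\tu-\tG(x,D\tu,D^2\tu)=0\quad\text{in }(0,T)\times\R^n,\qquad\tu(0,\cdot)=\varphi .
\end{equation}
Our main result is the following.

\begin{theorem}\label{main}
Assume \emph{(H1)} and \emph{(H2)}, and let $\varphi$ be Lipschitz with constant $L_\varphi$. Then \eqref{APDE} has a unique viscosity solution $\tu$ of polynomial growth. For all $\eps\in(0,1]$, $t\in[0,T]$ and $z=(x,y)$ the following estimates hold.
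\begin{description}
\item[(i)] If \emph{(H3)} holds, then
\[
|u^\eps(t,z)-\tu(t,x)|\le CL_\varphi\wt x^2\wt z^2\,\eps^{1/4}.
\]
\item[(ii)] If $p\in(2,4]$ and \emph{(M$_p$)} holds, as it always does for some such $p$, then
\[
|u^\eps(t,z)-\tu(t,x)|\le CL_\varphi\wt z^p\,\eps^{\frac12-\frac1p}.
\]
\end{description}
\end{theorem}

For general initial data we obtain the next statement, which contains \cite[Theorem 3.6]{HW}.

\begin{corollary}\label{cor}
Assume \emph{(H1)} and \emph{(H2)}, and let $\varphi$ be continuous. Suppose that \emph{(H3)} holds and $\varphi$ has polynomial growth, or that \emph{(M$_p$)} holds for some $p>2$ and $\varphi(x)=o(|x|^p)$ at infinity. Then \eqref{APDE} has a unique viscosity solution $\tu$ of polynomial growth, and $u^\eps\to\tu$ locally uniformly. In particular, \emph{(H1)} and \emph{(H2)} suffice when $\varphi$ grows at most quadratically.
\end{corollary}

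\begin{example}
The scalar system $dX_t=Y_t\,dB_t$, $dY_t=\eps^{-1}(X_t-Y_t)\,dt+\eps^{-1/2}dB_t$ violates (H3), so it is not covered by \cite{HW}. It satisfies (M$_4$), and Theorem \ref{main} gives the rate $\eps^{1/4}$.
\end{example}

The exponents in Theorem \ref{main} are optimal.

\begin{theorem}\label{sharp}
\begin{description}
\item[(i)] There are a system \eqref{GSDE} with non-degenerate $G$ that satisfies \emph{(H1)--(H3)} and \emph{(M$_4$)}, and a Lipschitz function $\varphi$, such that
\[
\sup_{|x|\le1}|u^\eps(1,x,0)-\tu(1,x)|\ge\tfrac1{20}\,\eps^{1/4}\qquad\text{for all }\eps\in(0,1].
\]
\item[(ii)] Let $p\in(2,4]$ and $\beta>\frac12-\frac1p$. There is a family of systems indexed by $R\ge1$, satisfying \emph{(H1)}, \emph{(H2)} and \emph{(M$_p$)} with the same $G$ and the same constants, such that for $\varphi(x)=|x|$,
\[
\lim_{\eps\to0}\ \eps^{-\beta}\sup_{R\ge1}|u_R^\eps(1,0,0)-\tu_R(1,0)|=\infty .
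\]
\end{description}
\end{theorem}

\begin{remark}
In (i) the system and the datum are fixed, and the worst initial point depends on $\eps$. Part (ii) shows that no larger exponent is possible with a constant that depends only on the hypotheses, as in Theorem \ref{main}. We make no claim that the polynomial weights are optimal.
\end{remark}

\section{The proof of the main results}

We assume (H1) and (H2) throughout this section. By positive homogeneity we may take $L_\varphi\le1$ when proving Theorem \ref{main}. Estimates for finite horizons are used on $[0,T+3]$.

The first lemma adds perturbations to the stability estimate of \cite[Lemma 4.1]{HW}.

\begin{lemma}\label{stab}
Let $(X,Y)=Z^{\eps,z,\theta,\alpha}$ and $(X',Y')=Z^{\eps,z',\theta,\alpha'}$. Then
\[
E|X_t-X'_t|^2\le C\big(|x-x'|^2+\eps|y-y'|^2+\|\alpha-\alpha'\|_t^2\big).
\]
\end{lemma}

\begin{proof}
Apply It\^o's formula to $\eps|Y-Y'|^2$ and use \eqref{diss}. After localization,
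\begin{equation}\label{Yint}
\eta\,E\int_0^t|Y_s-Y_s'|^2ds\le\eps|y-y'|^2+C\,E\int_0^t|X_s-X'_s|^2ds+C\|\alpha-\alpha'\|_t^2 .
\end{equation}
The slow equation gives
\[
E|X_t-X_t'|^2\le C|x-x'|^2+C\,E\int_0^t\big(|X_s-X_s'|^2+|Y_s-Y_s'|^2\big)ds+C\|\alpha-\alpha'\|_t^2 .
\]
Insert \eqref{Yint} and apply Gronwall's lemma.
\end{proof}

\begin{lemma}\label{mom}
Let $Z=(X,Y)=Z^{\eps,z,\theta}$.
\begin{description}
\item[(i)] $E\wt{Z_t}^2\le C\wt z^2$ and $E|X_t-X_s|^2\le C\wt z^2|t-s|$.
\item[(ii)] Under \emph{(M$_p$)}, $E\wt{Z_t}^p\le C\wt z^p$.
\item[(iii)] Under \emph{(H3)}, $E\wt{X_t}^q\le C_q\wt x^q$ for every $q\ge2$, and $E[\wt{X_t}^2\wt{Z_t}^2]\le C\wt x^2\wt z^2$.
\end{description}
\end{lemma}

\begin{proof}
All operators below are evaluated at $c=c^\gamma(z)$. By \eqref{diss0}, condition (M$_p$) is always true for $p=2$, so we treat (i) and (ii) together. Young's inequality gives $\mathcal B|y|^p\le-C^{-1}|y|^p+C\wt x^p$. Hence
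\[
E|Y_t|^p\le|y|^p+C\sup_{s\le t}E\wt{X_s}^p .
\]
Since $\mathcal A\wt x^p\le C\wt z^p$, Gronwall's lemma gives the moment bounds. The bound on increments then follows from the slow equation.

Under (H3) we have $\mathcal A\wt x^q\le C_q\wt x^q$, which proves the first part of (iii). For $H(z)=\wt x^2|y|^2$,
\[
\mathcal AH\le CH,\qquad\mathcal CH\le C(H+\wt x^4),\qquad\mathcal BH\le-\eta H+C\wt x^4 .
\]
Therefore $\cL_\eps H\le(C-\frac\eta{2\eps})H+\frac C\eps\wt x^4$, and so $EH(Z_t)\le C(H(z)+\wt x^4)$. It remains to note that $\wt x^2\wt z^2=H(z)+\wt x^4$.
\end{proof}

These two lemmas and \eqref{DPP} imply
\begin{equation}\label{reg}
|u^\eps(t,z)-u^\eps(t',z')|\le C\big(|x-x'|+\sqrt\eps\,|y-y'|+\wt z\,|t-t'|^{1/2}\big).
\end{equation}

Next we introduce the penalized problem. For $\delta\in(0,1]$ let
\[
w(t,z)=\sup_{\theta,\alpha}\Big\{E\big[\varphi(X_t^{\eps,z,\theta,\alpha})\big]-\delta^{-1}\|\alpha\|_t^2\Big\}.
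\]
As a supremum of continuous functions, $w$ is Borel measurable.

\begin{lemma}\label{pen}
\begin{description}
\item[(i)] $0\le w-u^\eps\le C\delta$.
\item[(ii)] Let $\gamma\in\Gamma$ and $c=(b,\sigma,f,g)\in\mathbb V$, and put $\Xi_s=(bs+\sigma W_s,\ \eps^{-1}fs+\eps^{-1/2}gW_s)$. Then
\[
w(t+s,z)\ge E\Big[w(t,z+\Xi_s)-\delta^{-1}\int_0^s|c-c^\gamma(z+\Xi_r)|^2dr\Big].
\]
\end{description}
\end{lemma}

\begin{proof}
Taking $\alpha=0$ gives $w\ge u^\eps$. By Lemma \ref{stab}, the payoff of $(\theta,\alpha)$ is at most
\begin{equation}\label{payoff}
u^\eps(t,z)+C\|\alpha\|_t-\delta^{-1}\|\alpha\|_t^2\le u^\eps(t,z)+C^2\delta/4 .
\end{equation}
This proves (i).

For (ii), use $\theta_r=\gamma$ and $\alpha_r=c-c^\gamma(z+\Xi_r)$ on $[0,s]$. The solution of \eqref{CSDE} on this interval is $z+\Xi_r$. Given $\epsilon\in(0,1)$, partition $\R^{n+m}$ into countably many Borel sets of diameter at most $\epsilon$. In each set choose a point, and a control that is $\epsilon$-optimal for $w(t,\cdot)$ at that point and has $\alpha=0$ after time $t$. By \eqref{payoff} these perturbations have uniformly bounded norms. After time $s$, use the control attached to the set containing $z+\Xi_s$, driven by $W_{s+\cdot}-W_s$. By Lemma \ref{stab}, payoffs are Lipschitz in the initial point, uniformly in the control. The concatenated control therefore attains the right-hand side of (ii) up to $C\epsilon$. Let $\epsilon\to0$.
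\end{proof}

The following comparison of two time-scales is the heart of the proof. Put
\[
\Lambda(z)=1+\max_{\gamma\in\Gamma}\big(|b^\gamma(z)|+|\sigma^\gamma(z)|\big).
\]

\begin{proposition}\label{key}
Let $0<\eps,\eps'\le\bar\eps\le1$, $\delta\in(0,1]$ and $t\in[0,T]$. Then
\[
u^{\eps'}(t,z)-u^\eps(t,z)\le C\delta\wt z+C\bar\eps\delta^{-3}\sup_{\theta\in\Theta,\ s\le T}E\Big[\wt{Z_s^{\eps',z,\theta}}^2\Lambda(Z_s^{\eps',z,\theta})^2\Big].
\]
The constant depends only on $L_1,\eta,G,T$ and the dimensions.
\end{proposition}

\begin{proof}
Let $w$ be the penalized value at scale $\eps$. There are four steps.

\textbf{Step 1} (First mollification). Fix a smooth probability density $\kappa$ with compact support in $(0,1)\times\{\zeta\in\R^{n+m}:|\zeta|<1\}$, and set
\[
v(t,z)=\iint w(t+\delta^2r,z+\delta\zeta)\,\kappa(r,\zeta)\,dr\,d\zeta .
\]
The function $v$ is smooth on $[0,T+2]\times\R^{n+m}$, and for fixed $\delta$ each of its derivatives grows at most linearly. By Lemma \ref{pen}(i) and \eqref{reg},
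\[
|w(t+\delta^2r,z+\delta\zeta)-u^\eps(t,z)|\le C\delta\wt z
\]
on the support of $\kappa$. Integrating against $\kappa$, and against $\delta^{-2}\partial_r\kappa$, which has integral zero, we get
\begin{equation}\label{v1}
|v-u^\eps|\le C\delta\wt z,\qquad|\partial_tv|\le C\delta^{-1}\wt z .
\end{equation}
The process $\Xi$ does not depend on $(t,z)$, and $c^\gamma$ is Lipschitz. Averaging Lemma \ref{pen}(ii) against $\kappa$ therefore gives
\[
v(t+s,z)\ge E\Big[v(t,z+\Xi_s)-\delta^{-1}\int_0^s\big(|c-c^\gamma(z+\Xi_r)|+C\delta\big)^2dr\Big].
\]
Subtract $v(t,z)$, divide by $s$, and let $s\downarrow0$ using It\^o's formula. On $[0,T+1]\times\R^{n+m}$ we obtain
\begin{equation}\label{v2}
(\cL^c_\eps-\partial_t)v(t,z)\le\delta^{-1}\big(|c-c^\gamma(z)|+C\delta\big)^2\qquad\text{for all }c\in\mathbb V,\ \gamma\in\Gamma .
\end{equation}

\textbf{Step 2} (An approximate corrector). Define
\[
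\chi_0(t,x,y)=\eps^{-1}\big(v(t,x,y)-v(t,x,0)\big).
\]
In \eqref{v2} take $c=(0,0,f,0)$, where $f$ has length $\wt z$ and the direction of $D_yv(t,z)$. Since $|c^\gamma(z)|\le C\wt z$, \eqref{v1} gives
\[
\wt z\,|D_y\chi_0|\le\partial_tv+C\delta^{-1}\wt z^2\le C\delta^{-1}\wt z^2 .
\]
Integrating along the segment from $(x,0)$ to $(x,y)$, we conclude that
\begin{equation}\label{chi0}
|D_y\chi_0|\le C\delta^{-1}\wt z,\qquad|\chi_0|\le C\delta^{-1}\wt z^2 .
\end{equation}

\textbf{Step 3} (Second mollification and the coercive term). Fix a probability density $\rho$ that is the square of a smooth function with compact support in $(0,1)\times\{x'\in\R^n:|x'|<1\}$. Then $|D\rho|\le C\sqrt\rho$. For a function $h$ write
\[
h^\#(t,x,y)=\iint h(t+\delta^2r,x+\delta x',y)\,\rho(r,x')\,dr\,dx' .
\]
Put $\chi=\chi_0^\#$ and $V(t,x)=v^\#(t,x,0)$, so that $v^\#=V+\eps\chi$. Moving derivatives onto $\rho$ and using \eqref{chi0},
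\begin{equation}\label{chi1}
|\chi|+\delta|D_x\chi|+\delta^2\big(|\partial_t\chi|+|D^2_{xx}\chi|\big)\le C\delta^{-1}\wt z^2 .
\end{equation}
For the mixed derivative we move only the $x$-derivative onto $\rho$. The Cauchy--Schwarz inequality and $|D\rho|\le C\sqrt\rho$ give
\begin{equation}\label{chi2}
|D^2_{xy}\chi|^2\le C\delta^{-2}\big(|D_y\chi_0|^2\big)^\# .
\end{equation}

Now fix $(t,z)\in[0,T]\times\R^{n+m}$ and $\gamma\in\Gamma$, and let $\bar c=c^\gamma(z)$. For $(r,x')$ in the support of $\rho$ and $a\in\R^m$, apply \eqref{v2} at the point $(t+\delta^2r,x+\delta x',y)$ with $c=\bar c+(0,0,a,0)$. We have $|c-c^\gamma(x+\delta x',y)|\le|a|+C\delta$ and $\eps^{-1}D_yv=D_y\chi_0$. So at that point
\[
(\cL^{\bar c}_\eps-\partial_t)v+a\cdot D_y\chi_0\le2\delta^{-1}|a|^2+C\delta .
\]
The choice $a=\frac\delta4D_y\chi_0$ gives
\[
(\cL^{\bar c}_\eps-\partial_t)v+\tfrac\delta8|D_y\chi_0|^2\le C\delta .
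\]
The operator $\cL_\eps^{\bar c}$ does not depend on $(r,x')$, so we may integrate against $\rho$. By \eqref{chi2} there is a constant $c_0>0$ such that, at $(t,z)$,
\begin{equation}\label{coercive}
(\cL^{\bar c}_\eps-\partial_t)(V+\eps\chi)\le C\delta-c_0\delta^3|D^2_{xy}\chi|^2 .
\end{equation}

\textbf{Step 4} (Changing the time-scale). Let $\Psi=V+\eps'\chi$. Since $V$ does not depend on $y$,
\[
(\cL^{\bar c}_\eps-\partial_t)(V+\eps\chi)=(\mathcal A^{\bar c}-\partial_t)V+\mathcal B^{\bar c}\chi+\sqrt\eps\,\mathcal C^{\bar c}\chi+\eps(\mathcal A^{\bar c}-\partial_t)\chi ,
\]
and the same identity holds with $\eps'$ in place of $\eps$. The first two terms on the right are common to both identities. By \eqref{chi1},
\[
|\eps'-\eps|\,\big|(\mathcal A^{\bar c}-\partial_t)\chi\big|\le C\bar\eps\delta^{-3}\wt z^2\Lambda(z)^2 .
\]
Since $|g^\gamma(z)|\le C\wt z$, Young's inequality gives
\[
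\big|\sqrt{\eps'}-\sqrt\eps\,\big|\,|\mathcal C^{\bar c}\chi|\le C\sqrt{\bar\eps}\,\Lambda(z)\wt z\,|D^2_{xy}\chi|\le c_0\delta^3|D^2_{xy}\chi|^2+C\bar\eps\delta^{-3}\wt z^2\Lambda(z)^2 .
\]
Adding these bounds to \eqref{coercive}, we find that for all $(t,z)$ and $\gamma$,
\begin{equation}\label{super}
\big(\cL^{c^\gamma(z)}_{\eps'}-\partial_t\big)\Psi(t,z)\le C\delta+C\bar\eps\delta^{-3}\wt z^2\Lambda(z)^2 .
\end{equation}
Moreover $\Psi=v^\#+(\eps'-\eps)\chi$, so \eqref{reg}, \eqref{v1} and \eqref{chi1} give
\begin{equation}\label{close}
|\Psi-u^\eps|\le C\delta\wt z+C\bar\eps\delta^{-1}\wt z^2 .
\end{equation}
Let $Z'=(X',Y')=Z^{\eps',z,\theta}$, and apply It\^o's formula to $\Psi(t-s,Z'_s)$. The stochastic integral is a martingale, because the derivatives of $\Psi$ have polynomial growth. By \eqref{super},
\[
E\Psi(0,Z'_t)\le\Psi(t,z)+C\delta+C\bar\eps\delta^{-3}\int_0^tE\big[\wt{Z_s'}^2\Lambda(Z_s')^2\big]ds .
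\]
By \eqref{close} and Lemma \ref{mom}(i), we may replace $\Psi(0,Z_t')$ by $\varphi(X'_t)$ and $\Psi(t,z)$ by $u^\eps(t,z)$, with a total error of at most $C\delta\wt z+C\bar\eps\delta^{-1}\wt z^2$. Taking the supremum over $\theta$ finishes the proof.
\end{proof}

\begin{remark}
The bound \eqref{chi0} alone gives $|D^2_{xy}\chi|\le C\delta^{-2}\wt z$. This would leave an error $\delta+\sqrt{\bar\eps}\,\delta^{-2}$, and hence the exponent $1/6$. The last term of \eqref{coercive} is what produces the optimal exponent.
\end{remark}

We can now prove the results of Section 3.

\begin{proof}[The proof of Theorem \ref{main}]
Let $0<\eps,\eps'\le\bar\eps\le1$.

\textbf{Step 1} (The Cauchy estimate under (H3)). Here $\Lambda(z)\le C\wt x$. Apply Proposition \ref{key} with $\delta=\bar\eps^{1/4}$, use Lemma \ref{mom}(iii), and then exchange $\eps$ and $\eps'$. This gives
\begin{equation}\label{cauchy1}
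|u^\eps(t,z)-u^{\eps'}(t,z)|\le C\wt x^2\wt z^2\,\bar\eps^{1/4}.
\end{equation}

\textbf{Step 2} (The Cauchy estimate under (M$_p$), $2<p\le4$). For $R\ge1$ let $\pi_R$ be the projection onto the ball $\{|z|\le R\}$. Replace the slow coefficients by their compositions with $\pi_R$, and mark the resulting objects with a subscript $R$. The truncated system satisfies (H1), (H2) and (M$_p$) with unchanged constants.

The original process $Z=Z^{\eps,z,\theta}$ solves the truncated system with the perturbation $\alpha_s=c^{\theta_s}(Z_s)-c_R^{\theta_s}(Z_s)$. Since $|\alpha_s|\le C|Z_s|\mathbf 1_{\{|Z_s|>R\}}$, Lemma \ref{mom}(ii) gives $\|\alpha\|_T^2\le CR^{2-p}\wt z^p$. By Lemma \ref{stab},
\[
|u^\eps(t,z)-u^\eps_R(t,z)|\le CR^{1-p/2}\wt z^{p/2},
\]
and likewise for $\eps'$. Also $\Lambda_R(z)^2\le C\min(R,\wt z)^2\le CR^{4-p}\wt z^{p-2}$. Proposition \ref{key} and Lemma \ref{mom}(ii), applied to the truncated system, now give
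\[
|u^\eps(t,z)-u^{\eps'}(t,z)|\le C\big(R^{1-p/2}+\delta+\bar\eps\delta^{-3}R^{4-p}\big)\wt z^p .
\]
For $R=\bar\eps^{-1/p}$ and $\delta=\bar\eps^{1/2-1/p}$ the three terms are equal. Hence
\begin{equation}\label{cauchy2}
|u^\eps(t,z)-u^{\eps'}(t,z)|\le C\wt z^p\,\bar\eps^{\frac12-\frac1p}.
\end{equation}

\textbf{Step 3} (The limit). By Remark \ref{alwaysp}, \eqref{cauchy2} is valid for some $p>2$, which we now fix. So $u^\eps$ converges locally uniformly to a function $\tu$. By \eqref{reg}, $\tu$ is continuous, independent of $y$, and of linear growth, and $\tu(0,\cdot)=\varphi$. Taking $\bar\eps=\eps$ and $\eps'\to0$ in \eqref{cauchy1} and \eqref{cauchy2} proves both estimates of the theorem for this function.

\textbf{Step 4} (The viscosity property). Fix $(t,x)\in(0,T)\times\R^n$ and write $Z=(X,Y)=Z^{\eps,(x,0),\theta}$. By \eqref{DPP}, Step 3 and Lemma \ref{mom}(ii),
\begin{equation}\label{limDPP}
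\tu(t,x)=\lim_{\eps\to0}\sup_\theta E\big[\tu(t-s,X_s)\big],\qquad0<s<t .
\end{equation}
Let $\psi$ be a smooth function that touches $\tu$ from above, or from below, at $(t,x)$. Since $\tu$ has linear growth, we may modify $\psi$ away from $(t,x)$ so that it touches globally and has bounded derivatives of orders one to three. In this step constants may depend on $x$ and $\psi$. Put $\xi=D\psi(t,x)$ and $A=D^2\psi(t,x)$. It\^o's formula gives
\[
E\psi(t-s,X_s)=\psi(t,x)-s\,\partial_t\psi(t,x)+E\int_0^s\ell^{\theta_r}(Z_r,\xi,A)\,dr+\mathcal R,
\]
where
\[
|\mathcal R|\le C\int_0^sE\big[\min(1,r+|X_r-x|)\,\wt{Z_r}^2\big]dr .
\]
By H\"older's inequality and Lemma \ref{mom}, the last integrand is at most $Cr^{(p-2)/(2p)}$. So $\mathcal R=o(s)$, uniformly in $\eps$ and $\theta$.

Let $\widehat Y$ solve the fast equation with $X$ replaced by the constant $x$, and with $\widehat Y_0=0$. Its second moment is bounded by \eqref{diss0}. As in \eqref{Yint},
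\[
E\int_0^s|Y_r-\widehat Y_r|^2dr\le C\,E\int_0^s|X_r-x|^2dr\le Cs^2 .
\]
By the Cauchy--Schwarz inequality, replacing $Z_r$ by $(x,\widehat Y_r)$ in the integral of $\ell$ changes its expectation by at most $Cs^{3/2}$. Brownian scaling and Lemma \ref{Glemma}(i) give
\[
\sup_\theta E\int_0^s\ell^{\theta_r}\big((x,\widehat Y_r),\xi,A\big)dr=\eps S_{s/\eps}((x,0),\xi,A)=s\,\tG(x,\xi,A)+O(\eps).
\]
Altogether,
\[
\sup_\theta E\psi(t-s,X_s)=\psi(t,x)+s\big(\tG(x,\xi,A)-\partial_t\psi(t,x)\big)+o(s)+O(\eps).
\]
Compare this with \eqref{limDPP}, and let first $\eps\to0$ and then $s\to0$. We obtain $\partial_t\psi(t,x)\le\tG(x,\xi,A)$ if $\psi$ touches from above, and the reverse inequality if it touches from below. Thus $\tu$ solves \eqref{APDE}. Uniqueness follows from Lemma \ref{comp}.
\end{proof}

\begin{proof}[The proof of Corollary \ref{cor}]
In either case Lemma \ref{mom} provides $q>2$ such that $\varphi(x)=o(|x|^q)$ and $E\wt{X_t^{\eps,z,\theta}}^q\le C\wt z^q$. Choose $\varphi_j\in C_c^\infty(\R^n)$ with $\epsilon_j:=\sup_x|\varphi(x)-\varphi_j(x)|\wt x^{-q}\to0$. The corresponding solutions satisfy $|u^\eps-u^\eps_j|\le C\epsilon_j\wt z^q$ for all $\eps$. By Theorem \ref{main}, $u_j^\eps\to\tu_j$ locally uniformly. Hence $\tu_j$ and $u^\eps$ converge locally uniformly to the same function $\tu$, which has polynomial growth. A locally uniform limit of viscosity solutions is a viscosity solution \cite[Section 6]{CIL}, and Lemma \ref{comp} gives uniqueness.
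\end{proof}

In the first example below, the slow component earns a small reward by making the fast component switch often between two states. Each switch creates a little noise, which the datum penalizes. The averaged system switches at no cost.

\begin{proof}[The proof of Theorem \ref{sharp}(i)]
\textbf{Step 1} (The system). Take $d=m=1$, $n=4$ and $G(a)=\frac12(3a^+-a^-)$, so that $\Gamma=[1,\sqrt3]$. Let
\[
k(y)=(1-y^2)^+,\qquad J(y)=\frac{15}8\int_0^yk(r)^2dr .
\]
Then $k(\pm1)=0$, $J(\pm1)=\pm1$ and $|J|\le1$. Let $F$ be a bounded Lipschitz function on $\R^2$ with
\[
F(\delta,x_2)=\delta\sin(x_2/\delta)\qquad\text{for }\delta\in\{1,2^{-1},2^{-2},\dots\}.
\]
Such an $F$ exists by Lipschitz extension: this formula defines a bounded Lipschitz function on the union of the lines $\{x_1=\delta\}$, because $\delta+\delta'\le3|\delta-\delta'|$ for distinct dyadic values. Consider
\begin{gather*}
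dX^1=0,\qquad dX^2=dB,\qquad dX^3=k(Y)\,dB,\qquad dX^4=F(X^1,X^2)J(Y)\,d\langle B,B\rangle,\\
dY=\eps^{-1}\big(d\langle B,B\rangle-(2+Y)\,dt\big),\qquad\varphi(x)=x_4-|x_3| .
\end{gather*}
Conditions (H1)--(H3) and (M$_4$) hold. Given $\eps\in(0,1]$, let $\delta$ be the largest of the numbers $2^{-j}$ with $90\,\delta^4\le\eps$. We start from $x^\delta=(\delta,0,0,0)$ and $y=0$.

\textbf{Step 2} (An upper bound for $u^\eps$). Fix $\theta\in\Theta$. Then $\eps\dot Y=\theta^2-2-Y$, so $|Y|\le1$ and $|\dot Y|\le2/\eps$. Let
\[
M=E|X^3_1|,\qquad\tau=1\wedge\inf\{s:|X_s^3|=6\delta\}.
\]
Since $|X^3|$ is a submartingale, $E|X^3_\tau|\le M$. Using also $\theta^2\ge1$, we get
\[
P(\tau<1)\le\frac M{6\delta},\qquad E\int_0^\tau k(Y_s)^2ds\le E|X^3_\tau|^2\le6\delta M .
\]
The drift of $X^4$ is at most $3\delta$, so the first bound gives $E[X_1^4-X^4_\tau]\le M/2$.

The function $\zeta(r)=2\delta^3\sin(r/\delta)$ satisfies $\frac12\zeta''=-F(\delta,\cdot)$. It\^o's formula for $\zeta(X^2)J(Y)$ and the second bound give
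\[
EX^4_\tau=-E\big[\zeta(X^2_\tau)J(Y_\tau)\big]+\frac{15}8E\int_0^\tau\zeta(X_s^2)k(Y_s)^2\dot Y_s\,ds\le2\delta^3+\frac{45\,\delta^4}{\eps}M\le2\delta^3+\frac M2 .
\]
Hence $E\varphi(X_1)=EX_1^4-M\le2\delta^3$. As $\theta$ was arbitrary, $u^\eps(1,x^\delta,0)\le2\delta^3$.

\textbf{Step 3} (A lower bound for $\tu$). Treat $x_1=\delta$ as a parameter and apply Theorem \ref{main} to the system with slow variables $(x_2,x_3,x_4)$. The constant control $\theta^2=2\pm1$ keeps the frozen fast motion at $y=\pm1$. The averaged generator of this system therefore satisfies
\[
\tG(x,\xi,A)\ge\max_\pm\ (2\pm1)\Big(\tfrac12A_{22}\pm\delta\sin(x_2/\delta)\,\xi_4\Big).
\]
For $\epsilon>0$ let
\[
\underline u(t,x)=x_4-\sqrt{x_3^2+\epsilon^2}+\frac{\delta t}2-\frac{\delta^3}4\Big(1+\cos\frac{2x_2}\delta\Big).
\]
Then $\underline u(0,\cdot)\le\varphi$, and
\[
\tfrac12\partial_{x_2}^2\underline u+\delta\Big|\sin\frac{x_2}\delta\Big|\ge\frac\delta2\cos\frac{2x_2}\delta+\delta\sin^2\frac{x_2}\delta=\frac\delta2=\partial_t\underline u>0 .
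\]
So $\underline u$ is a subsolution. Lemma \ref{comp} and $\epsilon\to0$ give $\tu(1,x^\delta)\ge\frac12(\delta-\delta^3)$.

Finally, $\delta\le\frac14$ and $\delta>\frac12(\eps/90)^{1/4}$. Steps 2 and 3 yield
\[
\tu(1,x^\delta)-u^\eps(1,x^\delta,0)\ge\frac\delta2-\frac52\delta^3\ge\frac\delta3\ge\frac{\eps^{1/4}}{20}.\qedhere
\]
\end{proof}

\begin{proof}[The proof of Theorem \ref{sharp}(ii)]
Choose $q\in(p,p+2)$ with $(q-2)/(2p)<\beta$. Take $d=2$, $n=m=1$ and $\Gamma=\{I\}$, so that $B$ is a standard Brownian motion. Consider
\[
dX=(|Y|-R)^+dB^1,\qquad dY=-\frac Y\eps\,dt+\Big(\frac{2(1+Y^2)}{(q-1)\eps}\Big)^{1/2}dB^2 .
\]
Since $q>p>2$, conditions (H1), (H2) and (M$_p$) hold with constants independent of $R\ge1$. The fast motion has an invariant law $\mu$ with density proportional to $\wt y^{-q-1}$. Thus
\[
a_R:=\int\big((|y|-R)^+\big)^2\mu(dy)\ge C^{-1}R^{2-q}.
\]
Integrating Lemma \ref{Glemma}(i) against $\mu$ shows that $\tG(x,\xi,A)=\frac12a_RA$. Therefore $\tu_R(1,0)=\sqrt{2a_R/\pi}$.

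Start from $(0,0)$ and let $Q=\int_0^1((|Y_s|-R)^+)^2ds$. Since $Y$ is independent of $B^1$,
\[
u_R^\eps(1,0,0)=\sqrt{2/\pi}\ E\sqrt Q\le\sqrt{2/\pi}\,\big(P(Q>0)\,EQ\big)^{1/2}.
\]
Lemma \ref{Glemma}(i) and scaling give $EQ\le a_R+C\eps$. Also $\cL_\eps|y|^p\le C_1/\eps$ for some $C_1\ge1$. Stopping when $|Y|$ reaches $R$, we get $P(Q>0)\le C_1\eps^{-1}R^{-p}$.

Take $R=(8C_1/\eps)^{1/p}$. Then $P(Q>0)\le\frac18$ and $a_R\ge C^{-1}\eps^{(q-2)/p}$. As $(q-2)/p<1$, we have $EQ\le2a_R$ for small $\eps$. It follows that $u^\eps_R(1,0,0)\le\frac12\tu_R(1,0)$, and so
\[
\tu_R(1,0)-u_R^\eps(1,0,0)\ge C^{-1}\eps^{(q-2)/(2p)} .
\]
The choice of $q$ completes the proof.
\end{proof}

\section{Extension}

The same rates hold for finite dimensional distributions, which makes \cite[Theorem 3.9]{HW} quantitative. Write $u^\eps[\psi]$ and $\tu[\psi]$ for the solutions with datum $\psi$. Let $0=t_0\le t_1\le\dots\le t_k\le T$, and let $\varphi$ be Lipschitz on $\R^{kn}$. Put $x_0=x$ and $\varphi_k=\varphi$, and define
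\[
\varphi_{j-1}(x_1,\dots,x_{j-1})=\tu\big[\varphi_j(x_1,\dots,x_{j-1},\cdot)\big](t_j-t_{j-1},x_{j-1}),\qquad j=k,\dots,1 .
\]

\begin{theorem}
Under the hypotheses of either part of Theorem \ref{main}, the corresponding bound holds for
\[
\big|\hE[\varphi(X^{\eps,z}_{t_1},\dots,X^{\eps,z}_{t_k})]-\varphi_0\big|,
\]
with $C$ depending also on $k$.
\end{theorem}

\begin{proof}
The map $\psi\mapsto\tu[\psi]$ does not increase uniform distances, and $\tu[\psi](t,\cdot)$ is $CL_\psi$-Lipschitz by \eqref{reg}. So each $\varphi_j$ is $C^kL_\varphi$-Lipschitz. By the Markov property of $G$-SDEs \cite[Chapter 5]{Peng},
\[
\hE\big[\varphi_j(X_{t_1},\dots,X_{t_j})\big]=\hE\Big[u^\eps\big[\varphi_j(X_{t_1},\dots,X_{t_{j-1}},\cdot)\big](t_j-t_{j-1},Z_{t_{j-1}})\Big].
\]
Use Theorem \ref{main} to replace $u^\eps$ by $\tu$ on the right. The error carries the weight $\wt{X_{t_{j-1}}}^2\wt{Z_{t_{j-1}}}^2$ or $\wt{Z_{t_{j-1}}}^p$, whose expectation is bounded by Lemma \ref{mom}. Now sum over $j$.
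\end{proof}

\begin{remark}
The proofs of Theorem \ref{main} and Corollary \ref{cor} use only the control representation \eqref{DPP}, and not the particular dependence of $c^\gamma$ on $\gamma$. They therefore apply unchanged to any Bellman equation $\partial_tu^\eps=\max_{\gamma\in\Gamma}\cL^{c^\gamma(z)}_\eps u^\eps$ for which $\Gamma$ is a compact metric space, $c^\gamma(z)$ is continuous in $\gamma$ and Lipschitz in $z$ uniformly in $\gamma$, and (H2) holds. Condition (H3) is then imposed on $b^\gamma$ and $\sigma^\gamma$. A Lipschitz running reward can be included as an extra slow coordinate.
\end{remark}

\appendix
\section{The averaged generator}

The following argument replaces the ergodic $G$-BSDEs of \cite{HW}, and needs neither (H3) nor non-degeneracy.

\begin{proof}[The proof of Lemma \ref{Glemma}]
It\^o's formula, \eqref{diss} and \eqref{diss0} give, for all $s\ge0$ and $\theta\in\Theta$,
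\begin{equation}\label{frozen}
E\big|\overline Y_s^{z,\theta}-\overline Y_s^{z',\theta}\big|^2\le e^{-\eta s}|y-y'|^2+C|x-x'|^2,\qquad E\big|\overline Y^{z,\theta}_s\big|^2\le|y|^2+C\wt x^2 .
\end{equation}
Fix $(\xi,A)$, put $N=|\xi|+|A|$, and drop $(\xi,A)$ from the notation. By (H1),
\begin{equation}\label{ell}
|\ell^\gamma(z)|\le C\big(\wt z|\xi|+\wt z^2|A|\big),\qquad|\ell^\gamma(z)-\ell^\gamma(z')|\le CN(\wt z+\wt{z'})|z-z'| .
\end{equation}
The Cauchy--Schwarz inequality and \eqref{frozen} now show that
\begin{equation}\label{osc}
|S_t(x,y)-S_t(x,0)|\le CN\wt z^2\qquad\text{for all }t\ge0 .
\end{equation}
By dynamic programming,
\[
S_{t+s}(x,0)=\sup_\theta E\Big[\int_0^t\ell^{\theta_r}(x,\overline Y_r)\,dr+S_s(x,\overline Y_t)\Big].
\]
With \eqref{frozen} and \eqref{osc} this gives
\[
|S_{t+s}(x,0)-S_t(x,0)-S_s(x,0)|\le K:=CN\wt x^2 .
\]
So the locally bounded function $t\mapsto S_t(x,0)$ becomes subadditive after adding $K$, and superadditive after subtracting $K$. By Fekete's lemma the limit $\tG$ exists, and $|S_t(x,0)-t\tG|\le K$. Together with \eqref{osc}, this proves (i).

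Sublinearity and monotonicity pass from $S_t$ to the limit. The growth bound and local Lipschitz continuity in $x$ follow from \eqref{frozen} and \eqref{ell} with $y=y'=0$. Sublinearity and the growth bound give continuity in $(\xi,A)$, locally uniformly in $x$. This proves (ii).

Under the hypothesis of (iii),
\begin{align*}
\ell^\gamma(z,\lambda(x-x'),A)-\ell^\gamma(z',\lambda(x-x'),A')&\le\lambda|x-x'|\,|b^\gamma(z)-b^\gamma(z')|+\tfrac32\lambda|\sigma^\gamma(z)-\sigma^\gamma(z')|^2\\
&\le C\lambda|z-z'|^2 .
\end{align*}
Evaluate this along the frozen motions started at $(x,0)$ and $(x',0)$ with the same control, and use \eqref{frozen}.
\end{proof}

\section{Comparison for the averaged PDE}

Under (H3) and for non-degenerate $G$, the next result is \cite[Lemma B.1]{HW}.

\begin{lemma}\label{comp}
Assume \emph{(H1)} and \emph{(H2)}. Let $v_1$ be a viscosity subsolution and $v_2$ a viscosity supersolution of the equation in \eqref{APDE}, both continuous on $[0,T]\times\R^n$ and of polynomial growth. If $v_1(0,\cdot)\le v_2(0,\cdot)$, then $v_1\le v_2$.
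\end{lemma}

\begin{proof}
Choose $k\ge2$ larger than the growth orders of $v_1$ and $v_2$, and let $\phi=e^{Kt}\wt x^k$. By Lemma \ref{Glemma}(ii), $\partial_t\phi\ge\tG(x,D\phi,D^2\phi)$ for large $K$. By sublinearity, $v_1-\epsilon\phi$ is then a subsolution for every $\epsilon>0$. It lies below $v_2$ on the parabolic boundary of $(0,T)\times\{|x|<R\}$ for all large $R$.

By \cite[Theorem 8.2]{CIL} and its proof, a subsolution that lies below a supersolution on the parabolic boundary of a bounded cylinder also lies below it inside. This requires the operator to be continuous and degenerate elliptic, and to satisfy the structure condition \cite[(3.14)]{CIL}. For $-\tG$ these properties are given by Lemma \ref{Glemma}(ii) and (iii). Hence $v_1-\epsilon\phi\le v_2$. Let $R\to\infty$ and then $\epsilon\to0$.
\end{proof}

\end{document}
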